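\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{First integrals of a gyroscopic ball rolling on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A balanced ball carrying a gyroscope is integrable when it rolls on a plane. Whether a dynamically nonsymmetric ball with a gyroscope can be integrable on a sphere has been an open question. We prove that, unless the ball and the gyroscope have a common axis of symmetry, there is no additional first integral that is meromorphic on the complexified phase space, and none that is polynomial in the velocities with smooth coefficients. This holds for every ratio of the radii and every nonzero gyroscopic momentum.
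\end{abstract}

\maketitle

\section{Introduction}

Few integrable problems of rolling involve a body with no axis of symmetry. The model example is Chaplygin's ball \cite{Chaplygin}, a sphere with arbitrary moments of inertia, whose centre of mass is at its centre, that rolls without slipping on a plane. Its reduced equations have an invariant measure and three first integrals on a five-dimensional phase space, so they are integrable by the Euler--Jacobi theorem \cite{Kozlov}.

Two changes to this problem are known to retain integrability. Markeev \cite{Markeev} showed that a gyroscope may be placed inside the ball. Borisov and Fedorov \cite{BF} showed that the plane may be replaced by a fixed sphere, provided that the ball is a shell that encloses the sphere and has twice its radius. The latter case was integrated in \cite{BFM}.

When both changes are made, the invariant measure and two of the integrals survive for all radii, and only one integral is missing. Dragovi\'c, Gaji\'c and Jovanovi\'c \cite[Section 6.1]{DGJ} record as open the question of whether a dynamically nonsymmetric ball with a gyroscope, rolling on a sphere, has an integrable case.

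\subsection*{Contributions}
We give a negative answer for meromorphic integrals and for integrals that are polynomial in the velocities. Suppose that the gyroscopic momentum is not zero and does not point along an axis of dynamical symmetry of the ball. We prove that every meromorphic first integral is then functionally dependent on the two known ones, even if it is allowed to be multivalued in the position of the contact point (Theorem~\ref{th:main}). No parameter is assumed to be small or generic.

A classification follows (Corollary~\ref{cor:poly}): \emph{a ball with a gyroscope has an additional integral that is polynomial in the velocities if and only if it rolls on a plane or is axially symmetric}. There is no bound on the degree, and the coefficients need only be smooth and locally defined. In particular, the Borisov--Fedorov case has no gyroscopic extension with an integral of either kind. We do not treat integrals that are merely real-analytic in the velocities.

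\subsection*{Previous work}
The axially symmetric gyroscopic ball was studied by Bobylev, Zhukovsky and Demchenko; see \cite{DGJ} for the history. The invariant measure for rolling on a sphere goes back to Yaroshchuk \cite{Yar}.

Our starting point is the monodromy method of Ziglin \cite{Ziglin}. The linear equations that it produces here are of the generalised Euler--Poinsot type studied in \cite{BT,FMP}, for which the odd integer values of a parameter are exceptional. As a result, linearisation leaves infinitely many ratios of the radii undecided. We settle these with nonlinear holonomy. For the Borisov--Fedorov ratio we compute a residue at second order, in the spirit of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. For the others we use solutions at infinity, together with Ghys's method of iterated commutators \cite{Ghys}.

\subsection*{Outline}
Section~\ref{S:prelim} contains the equations and the facts about holonomy that we need. Sections~\ref{S:circles}, \ref{S:infinity} and \ref{S:BF} deal with three complementary sets of ratios of the radii. The main theorem is stated in Section~\ref{S:main}, and Section~\ref{S:axial} exhibits the integrals of the axially symmetric ball. A lemma on the analytic continuation of polynomial integrals is proved in the Appendix.

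\section{Preliminaries}\label{S:prelim}

\subsection{The equations of motion}
Let the ball have mass $m$, radius $r$ and positive definite central inertia tensor $I$. Put $D=mr^2$ and $\I=I+D\Id$. In a frame attached to the ball, let $\omega$ be the angular velocity, $\gamma$ the unit normal at the contact point, and $k$ the constant momentum of the gyroscope. The equations of motion are \cite[Section 6.1]{DGJ}
\begin{equation}\label{E:motion}
\dot M=M\times\omega,\qquad \dot\gamma=\eps\,\gamma\times\omega,\qquad
M=\I\omega-D(\omega,\gamma)\gamma+k .
\end{equation}
Here $\eps=r_0/(r_0\pm r)$, where $r_0$ is the radius of the fixed sphere and the sign depends on whether the contact is external or internal. The plane corresponds to $\eps=1$. We allow any real $\eps\neq0$ and write $\mu=1/\eps$.

Set
\[
A=\I^{-1},\qquad g=1/D,\qquad K=M-k,\qquad \varphi=g-(A\gamma,\gamma),\qquad s=D(\omega,\gamma).
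\]
Both $A$ and $g\Id-A$ are positive definite, so $\varphi>0$ on the real sphere $S^2$. Solving for $\omega$ gives
\begin{equation}\label{E:omega}
\omega=A(K+s\gamma),\qquad s=(AK,\gamma)/\varphi .
\end{equation}
The two known integrals are twice the energy and the square of the momentum,
\[
H=(K,\omega)=(AK,K)+s^2\varphi,\qquad J=(M,M).
\]
In the variables $(M,\gamma)$ the divergence of \eqref{E:motion} is $-\eps(\gamma,AK\times A\gamma)/\varphi=\dot\varphi/(2\varphi)$. Hence the volume with density $\varphi^{-1/2}$ is invariant.

\begin{definition}
Let $k\ne0$. The system is \emph{axially symmetric} if $\I$ is a linear combination of $\Id$ and $kk^T$.
\end{definition}

This includes the case of a scalar inertia tensor. \emph{In Sections \ref{S:circles}--\ref{S:BF} we assume that $k\neq0$ and that the system is not axially symmetric.}

\subsection{Additional integrals}
Extend the scalar and vector products bilinearly to $\C^3$. Let
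\[
Q=\{\gamma\in\C^3:(\gamma,\gamma)=1,\ \varphi(\gamma)\ne0\},
\]
and let $\widetilde Q$ be its universal cover. Equations \eqref{E:motion} define a holomorphic vector field on $\C^3\times Q$, and hence on $\C^3\times\widetilde Q$.

\begin{definition}
An \emph{additional meromorphic integral} is a meromorphic first integral $F$ on $\C^3\times\widetilde Q$ with $dF\wedge dH\wedge dJ\not\equiv0$.
\end{definition}

The next lemma, proved in the Appendix, explains why we pass to the cover.

\begin{lemma}\label{L:continuation}
Let $F$ be a first integral that is polynomial in $\omega$, with coefficients that are smooth near a point of $S^2$. Then the germ of $F$ at that point extends to a holomorphic first integral on $\C^3\times\widetilde Q$.
\end{lemma}

\subsection{Holonomy and leading terms}
Let $\Gamma\subset\C^3\times Q$ be a complex orbit that is not an equilibrium, and let $\mathcal T$ be a local transversal at one of its points. Following the neighbouring orbits along a loop in $\Gamma$ defines a germ of a map $\mathcal T\to\mathcal T$, the \emph{holonomy} of the loop. It preserves $H$ and $J$.

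Call a loop \emph{admissible} if its projection to $Q$ is contractible. The admissible loops form a normal subgroup of $\pi_1(\Gamma)$. Every real loop is admissible, because $S^2\subset Q$ is simply connected. A branch of an additional meromorphic integral induces a meromorphic germ on $\mathcal T$ that is independent of $H,J$ and is preserved by the holonomy of every admissible loop.

Suppose that $\mathcal T$ has coordinates $(\lambda,X)\in\C\times\C^3$. Write a nonzero meromorphic germ as a quotient of two power series in $X$ with coefficients holomorphic in $\lambda$. Its \emph{leading term} is the quotient of their lowest homogeneous parts, and its \emph{order} is the degree of the leading term. We use the following form of Ziglin's lemma \cite{Ziglin}.

\begin{lemma}\label{L:Ziglin}
Suppose that $\lambda$ and a holomorphic germ $q=(X,X)+O(|X|^3)$ are functions of $H$ and $J$. If there is an additional meromorphic integral, then there is a meromorphic germ on $\mathcal T$, preserved by the holonomy of all admissible loops, whose leading term $f$ satisfies $d_Xf\wedge d_X(X,X)\not\equiv0$.
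\end{lemma}

\begin{proof}
Start with the germ $F$ of the integral, so that $d_XF\wedge d_Xq\not\equiv0$. Let $f$ be its leading term and $n$ its order. If $f$ fails the condition, then $f^2/(X,X)^n$ does not depend on $X$. Thus $n$ is even and $f=a(\lambda)(X,X)^{n/2}$. Replace $F$ by $F-a(\lambda)q^{n/2}$. This raises the order and does not change $d_XF\wedge d_Xq$. The coefficients of this form have order at least that of $F$, so the process stops.
\end{proof}

\section{Steady rolling along great circles}\label{S:circles}

In this section we treat $\mu\notin\Z$ and $\mu=\pm2$.

\subsection{A linear system with elliptic coefficients}
Let $\wp$ be the Weierstrass function of a lattice $\Lambda$, and let
\[
f_i(u)=\sqrt{\wp(u)-e_i}=u^{-1}-\tfrac12e_iu+\cdots,\qquad i=1,2,3 .
\]
These functions are meromorphic and odd, with poles only on $\Lambda$. For $\varpi\in\Lambda$ they satisfy $f_i(u+\varpi)=\chi_i(\varpi)f_i(u)$, where the $\chi_i$ are the three nontrivial characters of $\Lambda/2\Lambda$ (see \cite{WW}). Consider
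\begin{equation}\label{E:elliptic}
\frac{dX}{du}=X\times\Omega,\qquad \Omega=(c_1f_1,c_2f_2,c_3f_3),\qquad c_1c_2c_3\neq0,\qquad \sum c_i^2=-\mu^2 .
\end{equation}
This is a Fuchsian system with exponents $0,\pm\mu$ at each pole. Let $G\subset SO(3,\C)$ be its monodromy group on $(\C\setminus\Lambda)/2\Lambda$, and put
\[
\Sigma=\sum_{i<j}c_i^2c_j^2(e_i-e_j)^2 .
\]

\begin{lemma}\label{L:dense}
Suppose that either $\mu\notin\Z$, or $\mu=\pm2$ and $\Sigma\ne0$. If $G$ contains a semisimple element of infinite order, then $G$ is Zariski dense in $SO(3,\C)$.
\end{lemma}

\begin{proof}
The substitutions $X(u)\mapsto\operatorname{diag}(\chi_i(\varpi))X(\pm u+\varpi)$ preserve \eqref{E:elliptic}. Combined with analytic continuation, they generate a group $\widehat G$ that acts on the germs of solutions at a base point and normalises $G$.

Suppose that $G$ is not dense. The identity component of its Zariski closure contains a torus, so it is a torus or a Borel subgroup. In both cases its normaliser preserves a line. Let $X$ be a solution that spans a $\widehat G$-invariant line.

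Near $u=0$ we have $X=u^\rho Z(u)$, where $Z$ is holomorphic, $Z(0)\ne0$ and $\rho\in\{0,\pm\mu\}$. For each component $X_i\not\equiv0$, the logarithmic derivative $X_i'/X_i$ is an odd elliptic function for $\Lambda$. The residue theorem gives
\begin{equation}\label{E:degree}
\rho+n_i=0,
\end{equation}
where $n_i\ge0$ is the number of zeros of $X_i$ on $(\C\setminus\Lambda)/\Lambda$ plus the order of $Z_i$ at $0$.

If $\mu\notin\Z$, then $\rho=n_i=0$. So $X_i'/X_i$ has no poles, and being odd it vanishes. Then $X$ is constant and $X\times\Omega=0$. This is impossible, since the direction of $\Omega$ is not constant.

Now let $\mu=\pm2$, and write $\Omega=c/u+c'u+\cdots$. Suppose that all solutions are meromorphic at $0$. Then one of them has exponent $0$, and it has the form $c+vu^2+\cdots$ with
\[
2v-v\times c=c\times c'.
\]
The right hand side lies in $c^\perp$, so it must lie in the eigenspace of $v\mapsto v\times c$ with eigenvalue $-2$. This eigenspace is isotropic, whereas $(c\times c',c\times c')=\Sigma/4\ne0$. Hence the local monodromy is a nontrivial unipotent element of $SO(3,\C)$. Such an element has just one invariant line, and here that line is spanned by the solution with exponent $2$. So $\rho=2$, which contradicts \eqref{E:degree}.
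\end{proof}

\subsection{The variational equation}
For large real $\nu$ put $\omega_\nu=(\nu\Id-\I)^{-1}k$. The conditions
\[
M=\nu\omega_\nu,\qquad(\gamma,\omega_\nu)=0
\]
define a complex orbit $\Gamma_\nu$, on which $s=0$ and $\omega=\omega_\nu$. The value of $J$ on $\Gamma_\nu$ has negative derivative in $\nu$.

Choose positively oriented orthonormal axes, the third along $\omega_\nu$, in which the restriction of the quadratic form $A$ to $\omega_\nu^\perp$ is $\operatorname{diag}(a_1,a_2)$ with $a_1\le a_2$. On $\Gamma_\nu$ we have
\[
\gamma=(\cos\theta,\sin\theta,0),\qquad\dot\theta=-\eps|\omega_\nu|,\qquad
\varphi=b_1\cos^2\theta+b_2\sin^2\theta,\qquad b_i=g-a_i>0 .
\]

We claim that $a_1\neq a_2$ for all large $\nu$. The condition $a_1=a_2$ is algebraic in $\nu$, so otherwise it holds for all large $\nu$. A form that is not scalar is scalar on at most two planes, so the direction of $\omega_\nu$ would be constant. Then $k$ would be an eigenvector of $\I$, and $A$ would be scalar on $k^\perp$. This is axial symmetry, which we have excluded.

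Near $\Gamma_\nu$ we use $M,s,\theta$ as coordinates. On the level set of $J$, the variation $x$ of $M$ lies in $\omega_\nu^\perp$, and \eqref{E:omega} gives
\begin{equation}\label{E:xdot}
\dot x=\omega_\nu\times\big((\nu A-\Id)x+\nu sA\gamma\big).
\end{equation}
The function $\nu H-J$ is critical along $\Gamma_\nu$. Its quadratic part on this level set is $(X,X)$, where
\[
X=\big(\sqrt{l_1}\,x_1,\ \sqrt{l_2}\,x_2,\ \sqrt{\nu\varphi}\,s\big),\qquad l_i=\nu a_i-1>0 .
\]
Equation \eqref{E:xdot} gives the derivatives of $X_1$ and $X_2$, and the conservation of $(X,X)$ determines that of $X_3$. The result is
\begin{equation}\label{E:NVE}
\frac{dX}{d\theta}=X\times\Omega_\nu,\qquad
\Omega_\nu=\mu\left(-\frac{m_1\cos\theta}{\sqrt\varphi},\ -\frac{m_2\sin\theta}{\sqrt\varphi},\ m_3\right),
\end{equation}
with $m_1=a_1\sqrt{\nu l_2}$, $m_2=a_2\sqrt{\nu l_1}$ and $m_3=\sqrt{l_1l_2}$.

Put $du=d\theta/\sqrt\varphi$ and $\beta=b_1-b_2=a_2-a_1$. Then $\cos\theta$, $\sin\theta$ and $\sqrt\varphi$ are multiples of Jacobi's elliptic functions. After a shift of $u$ they are proportional to $f_1,f_2,f_3$, with
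\[
f_1^2=-\beta\cos^2\theta=f_3^2+b_2,\qquad f_2^2=\beta\sin^2\theta=f_3^2+b_1,\qquad f_3^2=-\varphi .
\]
So \eqref{E:NVE} takes the form \eqref{E:elliptic} with
\[
(c_1^2,c_2^2,c_3^2)=\mu^2\big(-m_1^2/\beta,\ m_2^2/\beta,\ -m_3^2\big).
\]
The sum of these numbers is $-\mu^2$, because $(m_1^2-m_2^2)/\beta=1-l_1l_2$. Moreover,
\begin{align*}
\mu^{-4}\Sigma&=-m_1^2m_2^2+m_3^2\,(m_1^2b_2^2-m_2^2b_1^2)/\beta\\
&=-\nu g\,l_1l_2\,(\nu ga_1a_2-a_1b_2-a_2b_1),
\end{align*}
which is nonzero for large $\nu$.

\begin{proposition}\label{P:circles}
If $\mu\notin\Z$ or $\mu=\pm2$, there is no additional meromorphic integral.
\end{proposition}

\begin{proof}
Let $R(\nu)\in SO(3,\R)$ be the monodromy of \eqref{E:NVE} along the real circle. We first show that its trace is not constant.

As $\nu\to\infty$, the vector $\Omega_\nu/\nu$ has bounded derivatives in $\theta$, and its third component stays away from zero. In a periodic frame with third axis along $\Omega_\nu$, the coefficient vector of the system becomes $(0,0,|\Omega_\nu|)+O(1)$. A second periodic rotation, of size $O(1/\nu)$, reduces its first two components to $O(1/\nu)$. So $R(\nu)$ is within $O(1/\nu)$ of a rotation through an angle that is continuous in $\nu$ and tends to infinity. The analytic function $\tr R(\nu)$ is therefore not constant, and $R(\nu)$ has infinite order for all large $\nu$ outside a countable set.

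For such $\nu$ the group $G$ is Zariski dense, by Lemma~\ref{L:dense}. The normal subgroup generated by $R(\nu)$ is also dense, because $SO(3,\C)$ is simple. All its elements come from admissible loops.

Now apply Lemma~\ref{L:Ziglin} with $\lambda=\nu$, regarded as a function of $J$, and $q=\nu\,(H-H|_{\Gamma_\nu})$. If an additional integral existed, the leading term $f(\nu,\cdot)$ would be invariant under $SO(3,\C)$ for uncountably many $\nu$. It would then be a function of $\nu$ and $(X,X)$, a contradiction.
\end{proof}

\section{Solutions at infinity}\label{S:infinity}

In this section $\mu$ is an integer with $|\mu|\ge3$. Thus $e:=2\eps$ is rational but is not an integer.

\subsection{The equations near infinity}
Let
\[
p(w)=\big(\tfrac12(1-w^2),\ \tfrac i2(1+w^2),\ w\big),
\]
and denote derivatives in $w$ by primes. The only nonzero scalar products among $p,p',p''$ are $(p',p')=1$ and $(p,p'')=-1$. Also,
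\[
p\times p'=ip,\qquad p\times p''=ip',\qquad p'\times p''=ip''.
\]
We parametrise the complex sphere, and expand $\omega$ and $s$, by
\[
\gamma=\delta^{-1}p-\tfrac12\delta p'',\qquad \omega=xp+yp'+zp'',\qquad s=\delta S .
\]
The relation $(\omega,\gamma)=gs$ reads $z=\delta^2(x/2-gS)$, and the equation for $\gamma$ becomes
\begin{equation}\label{E:infinity}
\dot\delta=-i\eps y\,\delta,\qquad \dot w=i\eps\,\delta^2(x-gS).
\end{equation}
We have $S=(AK,\delta\gamma)/(\delta^2\varphi)$ and $\delta^2\varphi=-(Ap,p)+O(\delta^2)$. Hence, in the variables $(M,w,\delta)$, the vector field extends holomorphically to $\delta=0$ wherever $(Ap,p)\neq0$, and so do $H$ and $J$. The area form of the sphere is $\pm i\,\delta^{-2}dw\wedge d\delta$. So the invariant volume is
\begin{equation}\label{E:volume}
\pm i\,(\delta^2\varphi)^{-1/2}\,d^3M\wedge dw\wedge\frac{d\delta}{\delta}.
\end{equation}

On $\delta=0$ the variable $w$ is constant, $z=0$, and $M=\I\omega+k-Sp$. The function $N=(M,p)$ satisfies $\dot N=-iyN$ there. Put
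\[
\alpha=(\I p,p),\qquad\kappa=(k,p),\qquad\Delta=\alpha\,(\I p',p')-(\I p,p')^2=-(Ap,p)\det\I .
\]
These are nonzero polynomials in $w$, since $k\ne0$ and $\I$ is not scalar. We only use values of $w$ at which they do not vanish. On $\delta=0$, the equations $H=h\neq0$ and $J=j$ read
\begin{equation}\label{E:conic}
(N-\kappa)^2+\Delta y^2=\alpha h,\qquad 2NS=(\I\omega+k,\I\omega+k)-j .
\end{equation}
For fixed $w,h,j$ they define an orbit $\Gamma$, a conic with the points $N=0$ removed. We parametrise it by
\[
N=\sqrt{\alpha h}\,(\xi+\cos\psi),\qquad y=\sqrt{\alpha h/\Delta}\,\sin\psi,\qquad \xi=\frac{\kappa}{\sqrt{\alpha h}} .
\]

The algebraic function $\xi(w)$ is \emph{not constant}. Indeed, a quadratic form that vanishes on every $p(w)$ is scalar. So the constancy of $\kappa^2/\alpha$ is equivalent to axial symmetry.

\subsection{Periods}
Fix $w_0$ with $\xi(w_0)\ne\pm1$, and a transversal $\{N=N_0\}$ to $\Gamma$ at a point where $y\ne0$. On its intersection with a level set of $(H,J)$ we use the coordinates $w$ and $\zeta=\delta N_0^{-\eps}$.

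Let $C$ be a loop in $\Gamma$ along which $N$ has winding number zero about the origin. By \eqref{E:infinity}, on neighbouring orbits we have $\delta=\zeta N^\eps(1+O(\zeta^2))$. So the holonomy of $C$ is
\begin{equation}\label{E:hol}
T_C:\ (w,\log\zeta)\longmapsto\big(w+\zeta^2f_C(w)+O(\zeta^4),\ \log\zeta+O(\zeta^2)\big),
\end{equation}
where
\[
f_C=i\eps\oint_CN^{e}(x-gS)\,dt=\eps\sqrt\Delta\oint_CN^{e-2}(Nx-gNS)\,d\psi .
\]
By \eqref{E:volume}, $T_C$ preserves an area form $(a(w)+O(\zeta))\,dw\wedge d\log\zeta$, where $a$ is algebraic and $a(w_0)\ne0$.

Choose a finite unramified cover of a Zariski open subset of the $w$-line on which $\sqrt\Delta$, $\sqrt\alpha$, $\alpha^\eps$ and $a$ are holomorphic, single-valued and nonzero, and $\xi\ne\pm1$. We may assume that this subset contains $w_0$. Let $\Pi$ be the fundamental group of the cover. It acts on germs at $w_0$ by analytic continuation.

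\begin{lemma}\label{L:periods}
There are two loops $C_1,C_2$ as above such that, for all but at most one value of $j$, the functions $f_{C_1},f_{C_2}$ span a two-dimensional irreducible representation of\/ $\Pi$.
\end{lemma}

\begin{proof}
The function $v=(\xi+\cos\psi)^e$ satisfies
\[
v_{\psi\psi}=(1-\xi^2)v_{\xi\xi}+(2e-1)\xi v_\xi-e^2v .
\]
Hence the periods $Y_C(\xi)=\oint_Cv\,d\psi$ belong to the space $\mathcal L$ of solutions of
\[
(1-\xi^2)Y_{\xi\xi}+(2e-1)\xi Y_\xi-e^2Y=0 .
\]
In the variable $(1-\xi)/2$ this is the hypergeometric equation with parameters $(\mathsf a,\mathsf b;\mathsf c)=(-e,-e;\frac12-e)$. Its monodromy is irreducible, because none of $\mathsf a,\mathsf b,\mathsf c-\mathsf a,\mathsf c-\mathsf b$ is an integer \cite{IKSY}.

The two exponents at infinity coincide, so the local monodromy there is a Jordan block. A line invariant under a subgroup of finite index would be the unique eigenline of every conjugate of this block, and would thus be invariant under the whole group. Since $\xi(w)$ is algebraic and not constant, the image of $\Pi$ in $\pi_1(\C\setminus\{\pm1\})$ has finite index. So $\Pi$ acts irreducibly on $\mathcal L$.

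For large $\xi$, the loop $0\le\psi\le2\pi$ has winding number zero and a nonzero period. Deforming it as $\xi$ moves along a path in $\C\setminus\{\pm1\}$ keeps the winding number and continues the period analytically. By irreducibility, we obtain two loops $C_1,C_2$ whose periods form a basis of $\mathcal L$.

By \eqref{E:conic}, $Nx-gNS$ is a polynomial of degree at most two in $N$ and $y$. The terms that are odd in $y$ contribute nothing to $f_C$, since $y\,d\psi$ is a constant multiple of $dN$ and $e\notin\Z$. Eliminating $y^2$, we get
\[
f_C=\mathcal DY_C,\qquad \mathcal D=\beta_0(w)+\beta_1(w)\partial_\xi+\beta_2(w)\partial_\xi^2 ,
\]
where the $\beta_i$ do not depend on $C$ and are fixed by $\Pi$. The kernel of $\mathcal D$ on $\mathcal L$ is $\Pi$-invariant, so it is $0$ or $\mathcal L$. The operator $\mathcal D$ is affine in $j$, and the coefficient of $j$ is a nonzero multiple of $\partial_\xi^2$. If the kernel were $\mathcal L$ for two values of $j$, every element of $\mathcal L$ would be affine in $\xi$. This contradicts irreducibility.
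\end{proof}

\subsection{Iterated commutators}

\begin{proposition}\label{P:infinity}
If $\mu\in\Z$ and $|\mu|\ge3$, there is no additional meromorphic integral.
\end{proposition}

\begin{proof}
The conclusion of Lemma~\ref{L:periods} holds on a nonempty open set of values $(h,j)$, and we let $(h,j)$ range over a small ball in this set. Put $T_0=T_{C_1}$ and $T_0'=T_{C_2}$, and define group commutators
\[
Z_n=[T_n,T_n'],\qquad T_{n+1}=[Z_n,T_n],\qquad T_{n+1}'=[Z_n,T_n'] .
\]

\emph{No $Z_n$ is the identity.} Consider an area-preserving map whose displacement in $(w,\log\zeta)$ is $O(\zeta^m)$, with $m>0$. The term of order $m$ is a vector field that is Hamiltonian for $a\,dw\wedge d\log\zeta$, with a Hamiltonian of the form $\zeta^mu(w)$. The leading Hamiltonian of a commutator is, up to sign, the Poisson bracket of the leading Hamiltonians, provided that this bracket is not zero.

We show by induction that the leading Hamiltonians of $T_n$ and $T_n'$ have the same degree in $\zeta$ and span a two-dimensional irreducible representation $\mathcal W_n$ of $\Pi$. For $n=0$ they are $\pm\frac12\zeta^2af_{C_i}$, and Lemma~\ref{L:periods} applies.

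Assume the statement for $n$. The bracket $z_n$ of the two Hamiltonians is a nonzero constant times a positive power of $\zeta$, times the Wronskian of their coefficients, divided by $a$. So $z_n$ is not constant, and $\Pi$ acts on it by a character. The kernel of $\{z_n,\cdot\}$ on $\mathcal W_n$ is therefore $\Pi$-invariant. It is not all of $\mathcal W_n$, since in two dimensions only constants commute with two independent functions. So the kernel is zero, and $\mathcal W_{n+1}=\{z_n,\mathcal W_n\}$ has the required properties. In particular, each $Z_n$ has the nonzero leading Hamiltonian $\pm z_n$.

\emph{The maps $T_n,T_n'$ converge to the identity on a fixed domain.} Here we follow \cite{Ghys}. For small $\rho>0$, large $L$ and $0\le\tau<\rho$, let
\[
U_\tau=\{(w,\log\zeta):\ |w-w_0|<\rho-\tau,\ \operatorname{Re}\log\zeta<-L-\tau\}.
\]
Suppose that two holomorphic maps are within $\eta$ of the identity on $U_\tau$, and that $\eta/\tau'$ is small. By Cauchy's inequalities, their commutator is defined on $U_{\tau+\tau'}$ and is within $\mathrm{const}\cdot\eta^2/\tau'$ of the identity there. Use $\tau'=2^{-n-3}\rho$ for each of the two commutators in step $n$. The distances of $T_n,T_n'$ to the identity then satisfy
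\[
\eta_{n+1}\le\mathrm{const}\cdot2^n\eta_n^2/\rho .
\]
By \eqref{E:hol}, $\eta_0=O(\exp(-2L))$. So for large $L$ all the maps are defined on $U_{\rho/2}$ and converge uniformly to the identity there.

\emph{Conclusion.} Let $F$ be an additional meromorphic integral. For $w$ near $w_0$ and small $\delta\neq0$, a branch of $F$ is a single-valued meromorphic function of $(M,w,\log\delta)$. It is therefore preserved by the maps \eqref{E:hol}, and by their commutators. Choose $(h,j)$ and a point of $U_{\rho/2}$ at which $F$ is holomorphic and has nonzero differential along the level set.

Near this point choose coordinates $(F,v)$ in which the area form is $dF\wedge dv$. A map close to the identity that preserves $F$ and the area has the form $(F,v)\mapsto(F,v+\sigma(F))$, and any two such maps commute. So for large $n$ the map $Z_n$ is the identity near the point, and hence on all of $U_{\rho/2}$. This contradicts the first step.
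\end{proof}

\section{The Borisov--Fedorov ratio}\label{S:BF}

In this section $\eps=-1$.

\subsection{An identity}
For a constant symmetric matrix $S$ put $G_S=(\tr S)(M,\gamma)-2(SM,\gamma)$. When $k=0$, the function $G_{\I}$ is the integral of Borisov and Fedorov. In general, define
\[
\Phi=G_{kk^T}-H\,G_{\I}+2J\,(k,\gamma)+2(M,k)(M,\gamma).
\]

\begin{lemma}\label{L:identity}
Along every solution, $\displaystyle \dot\Phi=3\,(M,k)\,\frac{d}{dt}(M,\gamma)$.
\end{lemma}

\begin{proof}
Write $[x,y,z]=(x\times y,z)$. The identity $S(x\times y)=(\tr S)\,x\times y-Sx\times y-x\times Sy$ gives $\dot G_S=2[M,S\omega,\gamma]$. Since $\I\omega=M-k+s\gamma$ and $H=(M,\omega)-(k,\omega)$, it follows that
\[
\frac d{dt}\big(G_{kk^T}-HG_\I\big)=2(M,\omega)[M,k,\gamma].
\]
The linear relation between the four vectors $M,k,\gamma,\omega$ gives
\[
(M,\omega)[M,k,\gamma]=J[k,\gamma,\omega]-(M,k)[M,\gamma,\omega]-(M,\gamma)[k,M,\omega].
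\]
The triple products on the right are the derivatives of $-(k,\gamma)$, $-\frac12(M,\gamma)$ and $(M,k)$, respectively. Substituting them proves the lemma.
\end{proof}

\subsection{Motions with zero momentum}
The surface $M=0$ is invariant. Put $b=Ak$. On this surface, $H$ takes the value $h=(b,k)+c$ on the curve $(b,\gamma)^2=c\varphi$. For small $c>0$ let
\[
B=bb^T+cA,\qquad E=cg .
\]
On the curve we have $(B\gamma,\gamma)=E$ and $\omega=-B\gamma/(b,\gamma)$. In the time $du=dt/(b,\gamma)$, the equation for $\gamma$ and the linearised equation for $M$ are
\begin{equation}\label{E:Euler}
\frac{d\gamma}{du}=\gamma\times B\gamma,\qquad \frac{dM}{du}=B\gamma\times M .
\end{equation}

The form $B-E\Id$ is negative definite on $b^\perp$. So for small $c$ the eigenvalues of $B$ satisfy
\begin{equation}\label{E:order}
0<B_1,B_2<E<B_3 .
\end{equation}
Moreover, $B_1\ne B_2$ for small $c$. To see this, note that the eigenspace of a double eigenvalue meets $b^\perp$, so the eigenvalue is $cA_j$, with $A_j$ an eigenvalue of $A$. If $bb^T+c(A-A_j\Id)$ has rank at most one for infinitely many $c$, then $A-A_j\Id$ is a multiple of $bb^T$. In that case $k$ is parallel to $b$ and the system is axially symmetric.

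The first equation in \eqref{E:Euler} is thus an asymmetric Euler top. In an eigenbasis of $B$ its solution is $\gamma_i=p_if_i(u)$, where $p_1p_2p_3\ne0$ and the $f_i$ are as in Section~\ref{S:circles}. Let $\Gamma$ be the corresponding complex orbit, with base point on a real oval. One checks directly that
\[
P=(\tau\Id-2B^{-1})\gamma,\qquad\tau=\tr B^{-1},
\]
solves the second equation in \eqref{E:Euler}. Since $kk^T-h\I=-chB^{-1}$, on the level $H=h$ we have
\begin{equation}\label{E:Phi1}
\Phi=-ch\,(M,P)+O(|M|^2).
\end{equation}

Let $R(c)\in SO(3,\R)$ be the monodromy of the linearised equation along the real oval. It is a rotation about $P$.

\begin{lemma}\label{L:infinite}
For all small $c>0$ outside a countable set, $R(c)$ has infinite order.
\end{lemma}

\begin{proof}
We show that $R(c)\to\Id$ as $c\to0$, and that $R(c)\ne\Id$ for small $c$. This suffices, because $\tr R(c)$ is analytic.

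Put $\eta^2=c/B_3$ and $a_i=B_i/c$ for $i=1,2$. The $a_i$ are analytic in $c$ at $0$, with limits in $(0,g)$. Write the oval as $\gamma=(\rho\cos\theta,\rho\sin\theta,\gamma_3)$, and let $a=a_1\cos^2\theta+a_2\sin^2\theta$. Then
\[
\gamma_3=\eta\sqrt{\frac{g-a}{1-\eta^2a}},\qquad
\frac{dM}{d\theta}=M\times\Omega,\qquad
\Omega=\frac{(\eta^2a_1\gamma_1,\ \eta^2a_2\gamma_2,\ \gamma_3)}{(1-\eta^2a)\,\gamma_3}.
\]
This system is analytic in the three parameters $\eta,a_1,a_2$. At $\eta=0$ we have $\Omega=(0,0,1)$, and the monodromy is trivial.

Suppose that the limits of $a_1$ and $a_2$ differ, say $a_1>a_2$. The solution starting at $(0,1,0)$ is $(\sin\theta,\cos\theta,0)+O(\eta)$. Over a period, its third component changes by
\[
-\frac\eta2\int_0^{2\pi}\frac{a_1-a_2+(a_1+a_2)\cos2\theta}{\sqrt{g-a}}\,d\theta+O(\eta^2).
\]
The integral has a positive limit, because $(g-a)^{-1/2}$ increases with $\cos2\theta$.

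Suppose instead that the limits agree. Then $a_1-a_2=O(\eta^2)$, and replacing $a_2$ by $a_1$ changes the monodromy by $O(\eta^3)$. When $a_1=a_2$, the system has constant coefficients in the frame that turns with $\theta$. Its monodromy is a rotation through $2\pi|\Omega+(0,0,1)|$, which lies between $4\pi+2\pi a_1\eta^2$ and $4\pi+O(\eta^2)$. So $R(c)\ne\Id$ in this case too.
\end{proof}

\begin{lemma}\label{L:residue}
All solutions of the second equation in \eqref{E:Euler} are meromorphic in $u$. For at least one pole of $\gamma$, the quadratic form
\[
\mathcal R(M)=\Res\,(M,k)\,d(M,\gamma)
\]
on the space of solutions is not invariant under any nontrivial rotation about $P$.
\end{lemma}

\begin{proof}
Put the pole at $u=0$, and write $\gamma=p/u+\hat pu+O(u^3)$. Then
\[
(p,p)=(Bp,p)=0,\qquad 2(p,\hat p)=1,\qquad 2(Bp,\hat p)=E,\qquad Bp\times p=p .
\]
So the exponents of the linear equation are $0,\pm1$. The residue of $P$ is $v=\tau p-2B^{-1}p$. The number $\alpha=(v,p)=-2(B^{-1}p,p)$ is not zero, because the $B_i$ are distinct and $p\ne0$. Besides $P$, there is an odd solution $pu+\cdots$ and an even solution $Y=Bp+Y_2u^2+\cdots$. This proves the first assertion.

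The product $(Y,P)$ is constant and odd, so it is zero. By parity, $\mathcal R(Y)=\mathcal R(P)=0$. It is enough to find a pole at which $\mathcal R(Y+P)\ne0$. Indeed, by polarisation $\mathcal R(\cdot,P)$ is then a nonzero linear form on $P^\perp$, and no nontrivial rotation of that plane preserves such a form.

Expanding the identities
\[
\frac d{du}(Y,\gamma)=2\Big(Y,\frac{d\gamma}{du}\Big),\qquad (Y,P)=0,\qquad (Y,Y)=\text{const}
\]
gives, in turn,
\[
(Y_2,p)=E/6,\qquad(Y_2,v)=1-\tau E/2,\qquad(Y_2,Bp)=0 .
\]
The eigenvectors $p$ and $v$ of $Bp\times(\cdot)$ are isotropic and span $(Bp)^\perp$. Hence
\[
\alpha Y_2=(1-\tau E/2)\,p+(E/6)\,v .
\]
We also have $(P,\gamma)=\alpha u^{-2}+\text{const}+O(u^2)$ and $(Y,\gamma)=\frac23Eu+O(u^3)$. Therefore
\[
\mathcal R(Y+P)=\big(k,\ \tfrac23Ev-2\alpha Y_2\big)=\frac23\sum_{i=1}^3k_ip_i\Big(2\tau E-\frac{E}{B_i}-3\Big).
\]
By \eqref{E:order}, the last factor is positive for each $i$. Passing to the other poles changes the signs of any two of the $p_i$. As $k\ne0$, the four resulting sums cannot all vanish.
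\end{proof}

\begin{proposition}\label{P:BF}
If $\mu=-1$, there is no additional meromorphic integral.
\end{proposition}

\begin{proof}
Suppose that there is one. Apply Lemma~\ref{L:Ziglin} to $\Gamma$ with $\lambda=H$, $X=M$ and $q=J$. Restrict the resulting germ to a level $H=h$ on which $R=R(c)$ has infinite order, and on which the leading term $f(M)$ is defined and independent of $J$. Since $f$ is $R$-invariant, it is a rational function of $J$ and $\ell=(M,P)$, and $\partial f/\partial\ell\not\equiv0$.

Let $T_0$ be the holonomy of the real oval. Let $T_1$ be that of a loop around the pole given by Lemma~\ref{L:residue}. The linear part of $T_1$ is trivial, so
\[
T_1(M)=M+V(M)+O(|M|^3),
\]
with $V$ quadratic. Integrating Lemma~\ref{L:identity} along the orbits that follow this loop, and using \eqref{E:Phi1}, we obtain
\[
-ch\,\ell(V(M))=6\pi i\,\mathcal R(M).
\]

The commutator $T_1^{-1}T_0^{-1}T_1T_0$ is the holonomy of an admissible loop, because the oval is admissible. It equals $M+W(M)+O(|M|^3)$, where $W=R^{-1}\circ V\circ R-V$. It preserves both our germ and $J$, so $df(W)=dJ(W)=0$. Hence $\ell(W)=0$. Since $R$ preserves $\ell$, this means that $\mathcal R\circ R=\mathcal R$, which contradicts Lemma~\ref{L:residue}.
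\end{proof}

\section{A nonsymmetric gyroscopic ball on a sphere has no additional integral}\label{S:main}

\subsection{The main result}
The three propositions together give the following.

\begin{theorem}\label{th:main}
Let $I$ be positive definite, $D>0$, $k\ne0$ and $\eps\in\R\setminus\{0,1\}$. If the system \eqref{E:motion} is not axially symmetric, then every meromorphic first integral on $\C^3\times\widetilde Q$ is functionally dependent on $H$ and $J$. In particular, this holds whenever the three moments of inertia are distinct.
\end{theorem}

\begin{proof}
The number $\mu=1/\eps$ is different from $0$ and $1$. If it is not an integer, or equals $\pm2$, use Proposition~\ref{P:circles}. If it is an integer with $|\mu|\ge3$, use Proposition~\ref{P:infinity}. The remaining value, $\mu=-1$, is covered by Proposition~\ref{P:BF}.
\end{proof}

For the real system we obtain a classification.

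\begin{corollary}\label{cor:poly}
Let $k\ne0$ and $\eps\neq0$. The following are equivalent.
\begin{enumerate}
\item Over some nonempty open subset of $S^2$ there is a first integral $F$, polynomial in $\omega$ with smooth coefficients, such that $dF\wedge dH\wedge dJ\not\equiv0$.
\item There is such an integral over all of $S^2$, of degree one in $\omega$ and with analytic coefficients.
\item Either $\eps=1$, or the system is axially symmetric.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1). If (1) holds, apply Lemma~\ref{L:continuation} at a point over which the three differentials are somewhere independent. This gives an additional meromorphic integral, and (3) follows from the theorem.

Assume (3). If $\eps=1$, then Markeev's integral $(M,\gamma)$ satisfies (2). The axially symmetric case is treated in Section~\ref{S:axial}.
\end{proof}

\subsection{Final observations}

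\subsubsection{The role of the gyroscope}
The hypothesis $k\ne0$ cannot be dropped, as the Borisov--Fedorov case shows. For $k=0$ the function $\xi$ of Section~\ref{S:infinity} and the form $\mathcal R$ of Section~\ref{S:BF} both vanish identically.

\subsubsection{Other classes of integrals}
The theorem excludes additional rational integrals. It also excludes algebraic ones, since the coefficients of the minimal polynomial of an algebraic integral are rational integrals. Our arguments use complex solutions far from the real phase space. So they do not decide whether there can be an additional real-analytic integral that is not polynomial in the velocities and has no meromorphic continuation. Nor do they exclude integrability on individual level sets of $H$ and $J$.

\section{The axially symmetric ball}\label{S:axial}

The integrability of this case is classical. We derive the integrals to complete the proof of Corollary~\ref{cor:poly}.

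Let $A=\operatorname{diag}(A_1,A_1,A_3)$ and $k=(0,0,k_3)$, so that $\varphi$ depends only on $\gamma_3$. Put
\[
\sigma=s\sqrt\varphi,\qquad \tau(\gamma_3)=\mu\int_0^{\gamma_3}\varphi^{-1/2}\,d\gamma_3 .
\]
Equations \eqref{E:motion} give $\dot M_3=-\mu s\dot\gamma_3$, and
\[
H=A_1(J-M_3^2)+A_3(M_3-k_3)^2+\sigma^2 .
\]
From the conservation of $H$ and $J$ we obtain
\[
\dot M_3=-\sigma\,\dot\tau,\qquad \dot\sigma=\big((A_3-A_1)M_3-A_3k_3\big)\dot\tau .
\]
In the variable $\tau$ this is an affine system with constant coefficients. Transport $(M_3,\sigma)$ by its flow from $\tau(\gamma_3)$ to $0$. The two components of the result are first integrals of degree one in $\omega$, with analytic coefficients on $S^2$. They and $J$ are independent, because $M_3,\sigma,\gamma_3,J$ are. So at least one of them is independent of $H$ and $J$.

\appendix
\section{Proof of Lemma~\ref{L:continuation}}

The argument is the usual prolongation for Killing tensors, followed by analytic continuation as in \cite{Nomizu}.

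Let $q=(q^1,q^2)$ be local holomorphic coordinates on $Q$. Since $\eps\neq0$, the variables $v=\dot q$ and $s$ are linear coordinates for $\omega$. The vector field \eqref{E:motion} is the sum of $v\cdot\partial_q$ and of a vector field in $(v,s)$ whose coefficients are polynomial in $(v,s)$ and holomorphic in $q$.

Write an integral of degree $n$ as $F=\sum s^lF_{l,i}(q,v)$, where $F_{l,i}$ is homogeneous of degree $i\le n$ in $v$. The equation $\dot F=0$ expresses each $v\cdot\partial_qF_{l,i}$ linearly in terms of the undifferentiated coefficients of $F$.

A polynomial in $(q,v)$ that is annihilated by $v\cdot\partial_q$ is a polynomial in $v$ and $q^1v^2-q^2v^1$. So $v\cdot\partial_q$ is injective on the polynomials that are homogeneous of degree $n+1$ in $q$ and of degree $i\le n$ in $v$. After differentiating our equations $n$ times, we can therefore solve for all derivatives of order $n+1$ of the coefficients. The vector $U$ of their derivatives of order at most $n$ thus satisfies a linear system
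\[
\partial U/\partial q^a=C_a(q)\,U,\qquad a=1,2,
\]
where the matrices $C_a$ are holomorphic on the whole chart.

Take the chart to be convex. Solving this system along the segments that issue from a given point produces a holomorphic function on the whole chart, which agrees with $U$ near that point. Applied at a real point, with coordinates that are real on $S^2$, this shows that smooth coefficients extend holomorphically. Applied in a chain of charts, it shows that they can be continued along every path in $Q$. By the monodromy theorem they extend to $\widetilde Q$, and the identity $\dot F=0$ persists. \qed

\end{document}
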